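\documentclass[11pt,fleqn]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\providecommand{\CC}{{\mathbb{C}}}
\providecommand{\RR}{{\mathbb{R}}}
\providecommand{\QED}{{\hfill{} $\Box$}}
\providecommand{\KK}{{\cal K}}
\providecommand{\QQ}{{\cal Q}}
\providecommand{\Sbar}{{\overline{\cal S}_H}}
\providecommand{\Index}{{\rm Index}\,}
\newcommand{\ang}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Short Proof of the Index Formula for Subelliptic Operators on Contact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\Large \bf Abstract}\end{center}

\noindent
We give a short proof of van Erp's index formula for operators with invertible symbol in the Heisenberg calculus of a closed contact manifold. The formula is deduced from the classical Atiyah-Singer theorem without groupoids, deformations of $C^*$-algebras, or the extended Heisenberg calculus. Boutet de Monvel's theorem is proved along the way.

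The main step is to write down a Heisenberg operator $F$ of order zero whose anticommutator with the Dirac operator is bounded below. Two line segments in the Calkin algebra, which meet at $F$, then identify the index problem of the Szeg\H{o} projector with that of the Dirac operator.

\section{Introduction}

In [Er2] van Erp computed the index of an order zero operator $P$ in the Heisenberg calculus of a closed contact manifold $M$, assuming that its model operators $P_m$ are invertible. With $\pi_m$ the Bargmann-Fock representation of the osculating group at $m$, he formed the quotient
\[ a(P)_m=\pi_m(P_m)\,\pi_m(P_m^{op})^{-1}, \]
compressed it to the bundle $V^N$ of symmetric tensors of degree at most $N$, and showed that for large $N$
\[ \Index P=\int_M {\rm Ch}([a(P),V^N])\wedge {\rm Td}(M). \]
His proof uses the index theorem of [Er1], a pseudodifferential calculus on the parabolic tangent groupoid, and the Connes-Thom isomorphism.

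Here we derive the formula directly from the Atiyah-Singer theorem. A short algebraic argument reduces it to the case of Toeplitz operators. The real task is then to compare the Szeg\H{o} projector $S$, which belongs to the Heisenberg calculus, with the sign of the Dirac operator $D$, which belongs to the classical calculus. Write
\[ D=A+\gamma B, \]
where $A$ differentiates along the contact hyperplanes, $B$ differentiates along the Reeb field, and $\gamma$ is the parity operator on $\Lambda^\bullet H^{1,0}$. For a suitable Heisenberg operator $R$ of order $-1/2$ we put
\[ F=RAR+\gamma R^2BR^2 . \]
Up to a bounded operator, $DF+FD$ is a sum of two squares. It follows that the line segment from ${\rm sign}\,D$ to $F$ consists of Fredholm operators. So does the segment from $F$ to $2S-\gamma$, as one sees by squaring its symbol. These two segments give the required comparison.

\vskip 6pt

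Let us place this argument among the earlier ones. The theorems of Baum and van Erp [BE1], Mohsen [Mo], and Goffeng and Kuzmin [GK] are more general than that of [Er2], and also rely on groupoid $C^*$-algebras. Gorokhovsky and van Erp [GE1], [GE3] obtain their formulas by a reduction to Boutet de Monvel's Toeplitz index theorem [Bo], which then carries the analytic difficulty. The proof of that theorem by Baum, Douglas and Taylor [BDT] requires a complex filling of $M$. For arbitrary contact manifolds, the recent proof in [GE2] deforms the Dirac symbol to the Szeg\H{o} symbol by quantizing the Bott element, and then has to show that a deformation between symbols of two different calculi preserves the $K$-homology class.

The closest predecessor of our proof is that of Epstein and Melrose [EM], summarized in Appendix A of [NRSS]. They roll up a resolution of $S$ to a self-adjoint operator, and deform it to $D$ inside the extended Heisenberg calculus, a larger calculus built to contain both kinds of operators. Our $F$ is a variant of their intermediate operator. What we add is the inequality $DF+FD\ge -C$. It involves only $F$ and a {\em differential} operator, so it can be checked in the ordinary Heisenberg calculus, and it replaces both the extended calculus and the deformations.

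Several other ingredients are borrowed. The use of a positive anticommutator to produce a homotopy is due to Connes and Skandalis [CS], and Lemma \ref{lemma:sign} is an elementary relative of Kucerovsky's criterion [Ku]. The way $F$ balances operators of orders one and two was suggested by the signature operator of Connes and Moscovici [CM]. The reduction to Toeplitz operators combines van Erp's symmetry argument ([Er2], see also [Er3]) with the passage from Hermite to Toeplitz operators in [EM2] and [GE1]. We prove what we need of all this.

\vskip 6pt

Sections \ref{section:contact} and \ref{section:calculus} fix conventions and list the standard facts that we take from the Heisenberg and Weyl calculi. Section \ref{section:calkin} introduces the $C^*$-algebra of symbols, and the theorem is stated in section \ref{section:main}. The last three sections prove it. The only index theorem that we quote is Theorem \ref{thm:AS}, which concerns classical elliptic operators.

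\section{Contact manifolds and Fock spaces}\label{section:contact}

Let $M$ be a closed manifold of dimension $2n+1$ with contact form $\theta$, hyperplane bundle $H=\ker\theta$, and Reeb field $T$. The form $\theta\wedge(d\theta)^n$ gives $M$ an orientation and a $T$-invariant measure. Fix a complex structure $J$ on $H$ that preserves $d\theta$, with $d\theta(v,Jv)>0$ for $v\ne 0$. We use local frames $Z_1,\ldots,Z_n$ of $H^{1,0}$ that are unitary, in the sense that $d\theta(Z_j,\bar Z_k)=i\delta_{jk}$. For $\xi\in H^*$ we write $|\xi|^2=\sum|\xi(Z_j)|^2$.

Put ${\rm Td}(M)={\rm Td}(H^{1,0})$. The Chern character of a smooth map $u\colon M\to GL_l(\CC)$ is normalized as in [BE2],
\[ {\rm Ch}(u)=-\sum_{j\ge 0}\frac{j!}{(2j+1)!\,(2\pi i)^{j+1}}\,{\rm tr}\,(u^{-1}du)^{2j+1}. \]
An automorphism of a vector bundle is first extended by the identity to a trivial bundle.

The fiber at $m$ of the bundle
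\[ V^N=\bigoplus_{j=0}^N {\rm Sym}^j H^{1,0} \]
consists of the polynomials of degree at most $N$ in variables $z_j$ corresponding to the $Z_j$. In particular $V^0=M\times\CC$. The Bargmann-Fock space $V^{BF}_m$ is the Hilbert space with orthonormal basis $z^\alpha/\sqrt{\alpha!}$, and $e_N$ denotes its projection onto $V^N_m$.

We call a family of operators on the spaces $V_m^{BF}$ continuous if it is norm continuous in every local unitary frame. The continuous families of compact operators form a $C^*$-algebra $\KK(V^{BF})$. Since $M$ is compact, $e_Nke_N\to k$ in norm for every $k\in\KK(V^{BF})$.

\section{The Heisenberg calculus}\label{section:calculus}

By Darboux's theorem, $(M,\theta)$ is locally isomorphic to the Heisenberg group with its right invariant contact form. In such a chart $T$ generates the central translations. Let $E$ be a hermitian vector bundle and $d\in \RR$. An operator $P\in\Psi^d_H(M,E)$ has a Schwartz kernel that is smooth off the diagonal and has the form $k_x(xy^{-1})$ in a Darboux chart, where the Fourier transform of $k_x$ has an expansion
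\[ \hat k_x(\xi,\tau)\sim\sum_{j\ge 0}p_{d-j}(x,\xi,\tau),\qquad p_{d-j}(x,\lambda\xi,\lambda^2\tau)=\lambda^{d-j}p_{d-j}(x,\xi,\tau)\quad(\lambda>0). \]
The terms are smooth for $(\xi,\tau)\ne0$, and the expansion may be differentiated in all variables.

The leading term is the {\em symbol} $p=\sigma_H(P)$, a smooth ${\rm End}(E)$-valued function on $(H^*\oplus\RR)\setminus 0$. The model operator $P_m$ is convolution with the inverse Fourier transform of $p(m,\cdot,\cdot)$ on the osculating group $G_m=H_m\oplus\RR$. Products and powers of symbols always refer to composition of model operators. We use the following facts (see [BG], [Ta], and [Po], Chapter 3).

\begin{itemize}
\item[(H1)] Every smooth homogeneous function of degree $d$ is the symbol of an operator in $\Psi_H^d$, which is unique modulo $\Psi^{d-1}_H$. Under composition, orders add and symbols multiply. The formal adjoint of $P$ has symbol $p(m,\xi,\tau)^*$, and the transpose $P^\top$ has symbol $p(m,-\xi,-\tau)^\top$.
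\item[(H2)] Operators of order zero are bounded on $L^2$, and operators of negative order are compact.
\item[(H3)] A scalar operator of order zero is Fredholm if each $P_m$ is invertible on $L^2(G_m)$ ([CGGP], Theorems 2.5 and 8.1).
\end{itemize}

A section $X$ of $H\otimes\CC$ has order one. We denote its symbol $i\xi(X)$ again by $X$. The operator $-iT$ has order two, and its symbol $\tau$ is central. As symbols, $[Z_j,Z_k]=0$ and $[Z_j,\bar Z_k]=\delta_{jk}\tau$. The Bargmann-Fock representation $\pi=\pi_+$ on $V^{BF}_m$, and its companion $\pi_-$ on the dual space, are given by
\begin{align*}
 \pi_+(Z_j)&=iz_j, & \pi_+(\bar Z_j)&=i\,\partial/\partial z_j, & \pi_+(\tau)&=1,\\
 \pi_-(Z_j)&=i\,\partial/\partial \bar z_j, & \pi_-(\bar Z_j)&=i\bar z_j, & \pi_-(\tau)&=-1.
\end{align*}
For a general symbol, $\pi_\pm(p)$ is the corresponding Weyl quantization of the function $\xi\mapsto p(m,\xi,\pm1)$. The maps $\pi_\pm$ respect products and adjoints, and together they determine a symbol of given order. We need three facts about Weyl quantization (see [Fo], [Ta]).

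\begin{itemize}
\item[(W1)] The norm of the quantization of a function $w$ is bounded by a constant times the supremum of finitely many derivatives $\partial^\alpha w$, $|\alpha|\ge 0$. The quantization is compact if all $\partial^\alpha w$ vanish at infinity.
\item[(W2)] An endomorphism of $V^N_m$, extended by zero, is the quantization of a polynomial times a fixed Gaussian.
\item[(W3)] (Mehler's formula.) If $Q$ is the quantization of $|\xi|^2$, then $e^{-tQ}$ is the quantization of $\cosh(t/2)^{-n}\exp(-2\tanh(t/2)|\xi|^2)$.
\end{itemize}

\noindent{\bf Remark.} In [Er2] the convention is $d\theta(Jv,v)>0$, which amounts to replacing $\theta$ by $-\theta$. There, as here, $\pi$ is the representation in which $H^{1,0}$ acts by multiplication operators. The orientation of $M$ and the sign of ${\rm Ch}$ are left implicit in [Er2].
\vskip 6pt

Since $\tau$ is central, (H1) shows that the commutator of $T$ with an operator of order zero has order one. In fact one gains a second order.

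\begin{lemma}\label{lemma:reeb}
If $\nabla$ is a connection on $E$ and $P\in\Psi^0_H(M,E)$, then $[\nabla_T,P]\in \Psi^0_H(M,E)$.
\end{lemma}
{\bf Proof.}
By a partition of unity we may work in a Darboux chart over which $E$ is trivial. There $\nabla_T-T$ has order zero. The kernel of $[T,P]$ is the derivative of $k_x(xy^{-1})$ under simultaneous central translation of $x$ and $y$. Such a translation fixes $xy^{-1}$, so only the parameter $x$ in $k_x$ is differentiated. This preserves the form of the expansion of $\hat k_x$.

\QED

\section{Symbols and the Calkin algebra}\label{section:calkin}

Let $p$ be a symbol of order zero. By Plancherel's theorem and homogeneity, $P_m$ is unitarily equivalent to a direct sum of copies of $\pi_+(p)_m$ and $\pi_-(p)_m$. We complete the scalar symbols of order zero in the norm
\[ \|p\|=\sup_m\|P_m\|=\sup_{m,\pm}\|\pi_\pm(p)_m\| \]
to a $C^*$-algebra $\Sbar$, which contains $C(M)$ in its center. Let $\QQ$ denote the Calkin algebra of bounded operators on $L^2$ modulo compact ones.

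\begin{proposition}\label{prop:q}
The assignment $\sigma_H(P)\mapsto P$ extends to a $\ast$-homomorphism $q\colon\Sbar\to\QQ$.
\end{proposition}
{\bf Proof.}
On smooth symbols $q$ is a well-defined $\ast$-homomorphism, by (H1) and (H2). If $\lambda>\|p\|^2$, then $\lambda-P^*P$ is Fredholm by (H3). So the positive element $q(p)^*q(p)$ has no spectrum above $\|p\|^2$, and $\|q(p)\|\le\|p\|$.

\QED

Passing to matrices, and cutting down by a smooth projection valued function, we get the same statement for symbols with coefficients in a bundle $E$. For an invertible element $x$ of any of these algebras we write $\Index x=\Index q(x)$.

For a scalar or matrix valued symbol define
\[ p^{op}(m,\xi,\tau)=p(m,\xi,-\tau)^\top . \]
In the scalar case this is the symbol of the family $P_m^{op}$ of [Er2]. The formulas for $\pi_\pm$ show that transposition exchanges the two Weyl quantizations, so that $\pi_-(p)=\pi(p^{op})^\top$. Thus `op' extends to an isometric anti-automorphism of $M_r(\Sbar)$, and we can identify $x\in M_r(\Sbar)$ with the pair
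\[ (x_+,x_-)=(\pi(x),\pi(x^{op})) \]
of families of operators on $V^{BF}\otimes\CC^r$. Both families are continuous, by (W1). In this notation
\[ xy=(x_+y_+,\;y_-x_-),\qquad x^{op}=(x_-,x_+). \]
If $x_+$ and $x_-$ are invertible at each point of $M$, then their inverses are uniformly bounded. In that case $x$ is invertible, because a unital $C^*$-subalgebra is closed under inversion.

\begin{lemma}\label{lemma:compact}
{\rm (a)} If $k\in\KK(V^{BF})$, then $(k,0)\in\Sbar$.

\noindent
{\rm (b)} If $p$ is a scalar symbol of order zero, then $\pi(p)-\pi(p^{op})\in\KK(V^{BF})$.
\end{lemma}
{\bf Proof.}
(a) By density we may take $k$ to be a smooth endomorphism of some $V^N$. By (W2) it is the quantization of a smooth family $w(m,\xi)$ of Schwartz functions. The function equal to $w(m,\xi/\sqrt\tau)$ for $\tau>0$, and to $0$ for $\tau\le0$, is smooth off the zero section. It is the required symbol.

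(b) For large $\xi$ we have $p(m,\xi,1)-p(m,\xi,-1)=\int_{-1}^1\partial_\tau p\,d\tau$. This function and its $\xi$-derivatives are $O(|\xi|^{-2})$, so (W1) applies.

\QED

In particular $\Sbar$ contains the projection $s=(e_0,0)$, which is the symbol of the Szeg\H{o} projector.

\section{The main result}\label{section:main}

Let $P$ be an order zero operator on $L^2(M)\otimes\CC^r$ with symbol $p$ and invertible model operators. Then
\[ a(P)=\pi(p)\,\pi(p^{op})^{-1} \]
is a continuous family of invertible operators. If $r=1$, then $a(P)-1$ is a family of compact operators, by Lemma \ref{lemma:compact}(b). Whenever $e_Na(P)e_N$ is an automorphism of $V^N\otimes\CC^r$, we denote its class in $K^1(M)$ by $[a(P),V^N]$.

\begin{theorem}\label{thm:main}
Let $P\in\Psi_H^0(M,\CC^r)$ have invertible model operators. If $r>1$, assume that $a(P)_m-1$ is compact for each $m$. Then for all sufficiently large $N$ the class $[a(P),V^N]$ is defined, and
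\[ \Index P=\int_M{\rm Ch}([a(P),V^N])\wedge{\rm Td}(M). \]
\end{theorem}

\noindent{\bf Remark.} The case $r=1$ is the main theorem of [Er2]. For $r>1$ the extra assumption says that $a(P)$ is a $K^1$-cocycle. Systems that do not satisfy it require a different formula [BE1], and we do not treat them.

\vskip 6pt
\noindent{\bf Example: Toeplitz operators.}
For a continuous map $u\colon M\to GL_l(\CC)$, consider the invertible element
\[ t_u=1+s(u-1)\in M_l(\Sbar). \]
It is the symbol of $SuS+1-S$, where $S$ is any operator with symbol $s$. Here $\pi(t_u^{op})=1$, while $\pi(t_u)$ acts as $u$ on $V^0\otimes\CC^l$ and as the identity on the orthogonal complement. So the formula in this case is Boutet de Monvel's,
\begin{equation}\label{eq:toeplitz}
 \Index t_u=\int_M{\rm Ch}(u)\wedge{\rm Td}(M).
\end{equation}
We prove (\ref{eq:toeplitz}) in the next two sections, and deduce the general case in section \ref{section:proof}.

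\section{The Dirac operator in the Heisenberg calculus}\label{section:dirac}

On the bundle $\Lambda=\Lambda^\bullet H^{1,0}\cong\Lambda^\bullet (H^{0,1})^*$, let $\epsilon_j$ be exterior multiplication by $Z_j$, let $\nu$ be multiplication by the degree, and let $\gamma=(-1)^\nu$. Choose a unitary connection on $H^{1,0}$, extend it to $\Lambda$, and put
\[ \bar\partial_b=\sum_j\epsilon_j\nabla_{\bar Z_j},\qquad A=\bar\partial_b+\bar\partial_b^*,\qquad B=-i\nabla_T,\qquad D=A+\gamma B. \]
The operators $A$ and $B$ are formally self-adjoint, $A$ anticommutes with $\gamma$, and $B$ commutes with $\gamma$.

Up to a bundle endomorphism, $D$ is the Dirac operator of the Spin$^c$ structure $TM\cong\RR T\oplus H^{1,0}$, for the metric given by $|\xi|^2+\tau^2$ on covectors. Its spectral projection $\Pi$ for $[0,\infty)$ is a classical pseudodifferential operator of order zero, and so commutes with $C(M)$ in $\QQ$. The Atiyah-Singer theorem [AS] for the classical elliptic operator $1+\Pi(u-1)$ takes the following form, on any closed Spin$^c$ manifold of odd dimension (see [BD], or [BE2], Theorem 1).

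\begin{theorem}[Atiyah-Singer]\label{thm:AS}
For every continuous map $u\colon M\to GL_l(\CC)$,
\[ \Index(1+\Pi(u-1))=\int_M{\rm Ch}(u)\wedge{\rm Td}(M). \]
\end{theorem}

In the Heisenberg calculus $B$ has order two and symbol $\tau$, while $A$ has order one and symbol $c=\sum(\epsilon_j\bar Z_j-\epsilon_j^*Z_j)$. The relations $\epsilon_j\epsilon_k^*+\epsilon_k^*\epsilon_j=\delta_{jk}$ and $[Z_j,\bar Z_k]=\delta_{jk}\tau$ give
\[ c^2=-\sum Z_j\bar Z_j+\tau\nu=|\xi|^2+\tau(\nu-n/2). \]
Hence
\[ \pi_+(c)^2=\sum z_j\frac{\partial}{\partial z_j}+\nu,\qquad
   \pi_-(c)^2=\sum \bar z_j\frac{\partial}{\partial \bar z_j}+n-\nu . \]
Both operators are diagonal, with eigenvalues in $\{0,1,2,\ldots\}$. The kernel of $\pi_+(c)$ is $V^0\otimes\Lambda^0$.

The next lemma provides a substitute for $|c|^{-1/2}$.

\begin{lemma}\label{lemma:R}
There is a formally self-adjoint operator $R\in\Psi_H^{-1/2}(M,\Lambda)$ that commutes with $\gamma$, and whose symbol $\rho$ satisfies
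\[ \pi_\pm(\rho)=\phi(\pi_\pm(c)^2). \]
Here $\phi$ is a positive function on $[0,\infty)$ with $\phi(x)\ge x^{-1/4}$ for $x\ge1$. In particular, $\rho$ commutes with $c$.
\end{lemma}
{\bf Proof.}
Take an even function $\chi\ge0$ in $C_c^\infty(\RR)$ that equals $1$ on $[-1,1]$. The function
\[ h(\xi,\tau)=\frac{\chi(\tau)}{\cosh(\tau/2)^{n}}\,
 \exp\left(-\frac{\tanh(\tau/2)}{\tau/2}\,|\xi|^2-\tau(\nu-n/2)\right) \]
is of Schwartz class on the fibers of $H^*\oplus\RR$. Therefore
\[ \rho(\xi,\tau)=\int_0^\infty h(t^{1/2}\xi,t\tau)\,t^{-3/4}dt \]
is smooth off the zero section, and homogeneous of degree $-1/2$. By (W3), the quantization of $\xi\mapsto h(t^{1/2}\xi,\pm t)$ is $\chi(t)\exp(-t\pi_\pm(c)^2)$. Quantization is continuous on tempered distributions, so we may integrate in $t$. This gives the stated formula with
\[ \phi(x)=\int_0^\infty\chi(t)e^{-tx}\,t^{-3/4}dt . \]
For $x\ge1$ the interval $[0,1/x]$ alone contributes at least $4e^{-1}x^{-1/4}$.

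The values of $\rho$ are self-adjoint and commute with $\gamma$. If $R_0$ is any operator with symbol $\rho$, we can take for $R$ the self-adjoint part of $\frac12(R_0+\gamma R_0\gamma)$.

\QED

We now define the self-adjoint operator
\[ F=RAR+\gamma R^2BR^2\in\Psi^0_H(M,\Lambda). \]

\begin{proposition}\label{prop:key}
There is a constant $C>0$ such that
\[ \ang{(DF+FD)v,v}\ge-C\|v\|^2 \]
for all $v\in C^\infty(M,\Lambda)$.
\end{proposition}
{\bf Proof.}
Put $X=AR$ and $Y=BR^2$. Multiplying out, we find
\[ DF+FD=(X^2+X^{*2})+(Y^2+Y^{*2})+\gamma[B,RAR]-\gamma[A,R^2BR^2]. \]
The commutator $[B,RAR]$ is bounded by Lemma \ref{lemma:reeb}. The three commutators
\[ [A,R^2BR^2],\qquad X-X^*=[A,R],\qquad Y-Y^*=[B,R^2] \]
have orders $1$, $1/2$ and $1$. Their symbols vanish, because $c$, $\rho$ and $\tau$ commute. So they are bounded as well, by (H1) and (H2). Since
\[ X^2+X^{*2}=\tfrac12(X+X^*)^2+\tfrac12(X-X^*)^2, \]
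and likewise for $Y$, the operator $DF+FD$ differs by a bounded operator from
\[ \tfrac12(X+X^*)^2+\tfrac12(Y+Y^*)^2\ge0 . \]

\QED

\section{Two line segments}\label{section:segments}

In this section $s$ is regarded as a symbol with coefficients in $\Lambda$ that acts on the summand $\Lambda^0=M\times\CC$. Thus $\gamma s=s$, the operator $\pi_+(s)$ is the projection onto the kernel of $\pi_+(c)$, and $\pi_-(s)=0$.

\begin{lemma}\label{lemma:szego}
The symbol $f_t=(1-t)\,\sigma_H(F)+t\,(2s-\gamma)$ is invertible for $0\le t\le1$. In particular, $F$ is Fredholm.
\end{lemma}
{\bf Proof.}
As $f_1^2=1$, we may assume $t<1$. We have
\[ f_t=(1-t)\rho^2c+\gamma b_t,\qquad b_t=(1-t)\tau\rho^4+t(2s-1). \]
The operator $\pi_\pm(b_t)$ is a real function of $\pi_\pm(c)^2$. So the two summands of $f_t$ are self-adjoint and anticommute, and
\[ f_t^2=(1-t)^2\rho^4c^2+b_t^2 . \]
On an eigenspace of $\pi_\pm(c)^2$ with eigenvalue $x\ge1$, the first term is $(1-t)^2\phi(x)^4x\ge(1-t)^2$. On the kernel of $\pi_\pm(c)$, the symbol $b_t$ acts as the nonzero scalar $\pm((1-t)\phi(0)^4+t)$. Hence $f_t^2$ is bounded below by a positive constant.

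\QED

\begin{lemma}\label{lemma:sign}
Let $G=2\Pi-1$. Then $(1-t)G+tF$ is invertible in $\QQ$ for $0\le t\le1$.
\end{lemma}
{\bf Proof.}
Let $\lambda>0$, and let $v$ be a finite sum of eigenvectors of $D$ with eigenvalues at least $\lambda$. Put $v_t=e^{-tD}v$. The derivative of $\ang{Fv_t,v_t}$ is $-\ang{(DF+FD)v_t,v_t}$, so Proposition \ref{prop:key} gives
\[ \ang{Fv,v}=\int_0^\infty\ang{(DF+FD)v_t,v_t}\,dt\ge-C\int_0^\infty e^{-2\lambda t}\|v\|^2dt=-\frac{C}{2\lambda}\|v\|^2 . \]
The closure of the set of such $v$ has finite codimension in the range of $\Pi$. Since $\lambda$ is arbitrary, $\Pi F\Pi\ge0$ in $\QQ$. The same argument for $-D$ and $-F$ gives $(1-\Pi)F(1-\Pi)\le0$ in $\QQ$. Therefore
\[ GF+FG=2\,\Pi F\Pi-2\,(1-\Pi)F(1-\Pi)\ge0 \]
in $\QQ$, and
\[ ((1-t)G+tF)^2\ge(1-t)^2+t^2F^2 . \]
The right hand side is invertible because $F$ is Fredholm.

\QED

\begin{proposition}\label{prop:toeplitz}
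Formula {\rm (\ref{eq:toeplitz})} holds for every continuous map $u\colon M\to GL_l(\CC)$.
\end{proposition}
{\bf Proof.}
The two lemmas join $G$ to $q(2s-\gamma)$ by a path of invertible self-adjoint elements of $\QQ$ that commute with $C(M)$. Their positive spectral projections $e$ form a continuous path, also commuting with $C(M)$, from $\Pi$ to $q(s)+\frac12(1-\gamma)$. Along this path $1+e(u-1)$ has inverse $1+e(u^{-1}-1)$, so its index is constant.

At the first end point the index is given by Theorem \ref{thm:AS}. At the second, $1+e(u-1)$ is the direct sum of $q(t_u)$ in degree zero, multiplication by $u$ in odd degrees, and the identity in the remaining degrees. Its index is $\Index t_u$.

\QED

\section{Proof of the main theorem}\label{section:proof}

We first treat symbols of the form $(a,1)$, those of the Hermite operators. They belong to $M_r(\Sbar)$ whenever $a-1\in M_r(\KK(V^{BF}))$, by Lemma \ref{lemma:compact}(a).

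\begin{proposition}\label{prop:hermite}
Let $a\in1+M_r(\KK(V^{BF}))$ be invertible. For all sufficiently large $N$, the compression $e_Nae_N$ is an automorphism of $V^N\otimes\CC^r$, and
\[ \Index(a,1)=\int_M{\rm Ch}([a,V^N])\wedge{\rm Td}(M). \]
\end{proposition}
{\bf Proof.}
We regard $\KK(V^{BF})$ as a subalgebra of $\Sbar$ via $k\mapsto(k,0)$. Put $k=e_N(a-1)e_N$. For all large $N$ we have $\|1+k-a\|<\|a^{-1}\|^{-1}$. Then the segment from $a$ to $1+k$ consists of invertible elements. Hence $e_Nae_N$ is an automorphism, and $\Index(a,1)=\Index(1+k)$.

Choose an isometric embedding of vector bundles
\[ j\;\colon\;V^N\otimes\CC^r\to M\times\CC^l=V^0\otimes\CC^l . \]
The automorphism $u=1+jkj^*$ of $M\times\CC^l$ represents $[a,V^N]$. Extended by zero, $j$ is an $l\times r$ matrix over $\KK(V^{BF})$, and as matrices over $\Sbar$
\[ 1+(kj^*)j=1+k,\qquad 1+j(kj^*)=t_u . \]
Fredholm operators of the form $1+XY$ and $1+YX$ have the same index, since $Y$ maps the kernel of the first isomorphically onto the kernel of the second, and $X^*$ does the same for their adjoints. So $\Index(1+k)=\Index t_u$, and Proposition \ref{prop:toeplitz} applies.

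\QED

It remains to use the symmetry `op'.

\begin{proposition}\label{prop:op}
If $x\in M_r(\Sbar)$ is invertible, then $\Index x^{op}=-\Index x$.
\end{proposition}
{\bf Proof.}
Let $(\kappa_tp)(m,\xi,\tau)=p(m,\xi\circ e^{\pi tJ},\tau)$ for $0\le t\le1$. The rotations $e^{\pi tJ}$ define measure preserving automorphisms of the groups $G_m$, so $\kappa_t$ extends to an isometric automorphism of $M_r(\Sbar)$. The path $t\mapsto\kappa_tx$ is continuous, by (W1) for smooth symbols and by density in general. By (H1) and density,
\[ q(\kappa_1(x^{op}))=q(x)^\top . \]
Thus $q(x^{op})$ is connected to $q(x)^\top$ through invertible elements. The transpose of a Fredholm operator is the complex conjugate of its adjoint, and has the opposite index.

\QED

\vskip 6pt
\noindent{\bf Proof of Theorem \ref{thm:main}.}
Write $\sigma_H(P)=(p_+,p_-)$, so that $a(P)=p_+p_-^{-1}$. The element
\[ x=(a(P),1)^{-1}\,\sigma_H(P)=(p_-,p_-) \]
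of $M_r(\Sbar)$ is invertible and satisfies $x^{op}=x$. By Proposition \ref{prop:op} its index is zero. Hence $\Index P=\Index(a(P),1)$, and Proposition \ref{prop:hermite} gives the formula.

\QED

\section*{References}

\newcommand{\refitem}[1]{\par\vskip 3pt\noindent\hangindent1em [#1]\ }

\refitem{AS} M.\ F.\ Atiyah and I.\ M.\ Singer,
{\sl The index of elliptic operators III},
Ann.\ of Math.\ 87 (1968), 546--604.

\refitem{BD} P.\ Baum and R.\ G.\ Douglas,
{\sl $K$-homology and index theory},
Proc.\ Sympos.\ Pure Math.\ 38, Part 1 (1982), 117--173.

\refitem{BDT} P.\ Baum, R.\ G.\ Douglas and M.\ E.\ Taylor,
{\sl Cycles and relative cycles in analytic $K$-homology},
J.\ Differential Geom.\ 30 (1989), 761--804.

\refitem{BE1} P.\ Baum and E.\ van Erp,
{\sl $K$-homology and index theory on contact manifolds},
Acta Math.\ 213 (2014), 1--48.

\refitem{BE2} P.\ Baum and E.\ van Erp,
{\sl The index theorem for Toeplitz operators as a corollary of Bott periodicity},
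Q.\ J.\ Math.\ 72 (2021); arXiv:2010.02906.

\refitem{BG} R.\ Beals and P.\ Greiner,
{\sl Calculus on Heisenberg Manifolds},
Ann.\ of Math.\ Studies 119, Princeton, 1988.

\refitem{Bo} L.\ Boutet de Monvel,
{\sl On the index of Toeplitz operators of several complex variables},
Invent.\ Math.\ 50 (1979), 249--272.

\refitem{CGGP} M.\ Christ, D.\ Geller, P.\ G\l owacki and L.\ Polin,
{\sl Pseudodifferential operators on groups with dilations},
Duke Math.\ J.\ 68 (1992), 31--65.

\refitem{CM} A.\ Connes and H.\ Moscovici,
{\sl The local index formula in noncommutative geometry},
Geom.\ Funct.\ Anal.\ 5 (1995), 174--243.

\refitem{CS} A.\ Connes and G.\ Skandalis,
{\sl The longitudinal index theorem for foliations},
Publ.\ Res.\ Inst.\ Math.\ Sci.\ 20 (1984), 1139--1183.

\refitem{EM} C.\ Epstein and R.\ Melrose,
{\sl Contact degree and the index of Fourier integral operators},
Math.\ Res.\ Lett.\ 5 (1998), 363--381.

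\refitem{EM2} C.\ Epstein and R.\ Melrose,
{\sl The Heisenberg algebra, index theory and homology},
unpublished manuscript.

\refitem{Er1} E.\ van Erp,
{\sl The Atiyah-Singer index formula for subelliptic operators on contact manifolds, Part I},
Ann.\ of Math.\ 171 (2010), 1647--1681.

\refitem{Er2} E.\ van Erp,
{\sl The Atiyah-Singer index formula for subelliptic operators on contact manifolds, Part II},
Ann.\ of Math.\ 171 (2010), 1683--1706; arXiv:0804.2492.

\refitem{Er3} E.\ van Erp,
{\sl An index formula for the extended Heisenberg algebra of Epstein, Melrose and Mendoza},
arXiv:1007.3532.

\refitem{Fo} G.\ B.\ Folland,
{\sl Harmonic Analysis in Phase Space},
Ann.\ of Math.\ Studies 122, Princeton, 1989.

\refitem{GE1} A.\ Gorokhovsky and E.\ van Erp,
{\sl The Heisenberg calculus, index theory and cyclic (co)homology},
arXiv:2010.02884.

\refitem{GE2} A.\ Gorokhovsky and E.\ van Erp,
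{\sl Toeplitz operators on contact manifolds and equivariant $K$-homology},
arXiv:2603.23191.

\refitem{GE3} A.\ Gorokhovsky and E.\ van Erp,
{\sl An equivariant index theorem for the Heisenberg calculus},
arXiv:2611.31538.

\refitem{GK} M.\ Goffeng and A.\ Kuzmin,
{\sl Index theory of hypoelliptic operators on Carnot manifolds},
arXiv:2203.04717.

\refitem{Ku} D.\ Kucerovsky,
{\sl The $KK$-product of unbounded modules},
$K$-Theory 11 (1997), 17--34.

\refitem{Mo} O.\ Mohsen,
{\sl On the index of maximally hypoelliptic differential operators},
arXiv:2201.13049.

\refitem{NRSS} V.\ Nazaikinskii, G.\ Rozenblum, A.\ Savin and B.\ Sternin,
{\sl Guillemin transform and Toeplitz representations for operators on singular manifolds},
arXiv:math/0503267.

\refitem{Po} R.\ Ponge,
{\sl Heisenberg calculus and spectral theory of hypoelliptic operators on Heisenberg manifolds},
Mem.\ Amer.\ Math.\ Soc.\ 194 (2008), no.\ 906.

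\refitem{Ta} M.\ E.\ Taylor,
{\sl Noncommutative microlocal analysis, Part I},
Mem.\ Amer.\ Math.\ Soc.\ 52 (1984), no.\ 313.

\end{document}
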